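# The random restricted-girth process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Offer the edges of $K_n$ in random order, and accept each one unless it completes a cycle of length at most $k$. Krivelevich, Kwan, Loh and Sudakov asked how this process behaves when $k$ grows with $n$. We find the asymptotic number of accepted edges, in excess of a spanning tree, whenever $\log\log n\ll k\ll n^{1/3}$, and we show that $n^{1/3}$ is the threshold for ending in a tree. The upper bound does not track the process. We prove instead that once short cycles begin to matter, no way of continuing, random or not, can add a significant number of edges.

## 1 Introduction

A random greedy process examines the pairs of an $n$-vertex set in random order and keeps every pair that does not violate a given constraint. The subject goes back to Ruciński and Wormald [22] and to Erdős, Suen and Winkler [8], who asked for the final number of edges under various constraints. Much is known when one fixed strictly 2-balanced graph is forbidden. The lower bound of Bohman and Keevash [5] then has the right order. This was shown for cycles by Picollelli [20] and Warnke [23], and recently in general [24]. These results do not cover forbidden structures that grow with $n$.

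Krivelevich, Kwan, Loh and Sudakov [13] analysed one growing constraint, the exclusion of a $k$-matching. They proposed the study of another, the *restricted-girth process*, in which all cycles of length at most $k$ are excluded. For fixed $k$, Osthus and Taraz [19] found its final size up to logarithmic factors; see also [3] for a related process. Linial and Simkin [16] showed that a variant with degree constraints produces $d$-regular graphs of girth $c\log_{d-1}n$ for any $c<1$. To our knowledge, the asymptotic final size was not known for any range of growing $k$.

Give each pair an independent *birth time*, uniform in $[0,n]$. The pairs born by time $t$ form a graph $G^{\mathrm{all}}(t)\in\mathbb G(n,t/n)$. A pair is *accepted* at birth unless it would complete a cycle of length at most $k$ with previously accepted pairs. Let $G(t)$ be the graph accepted by time $t$, so the outcome is $G(n)$. A pair joining two components is always accepted, so $G(n)$ contains the minimum spanning tree $T$ of the birth times.

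For $t>1$, define $\mu=\mu(t)<1$ by $\mu e^{-\mu}=te^{-t}$, and put
$$\xi(t)=\frac{(t-\mu)(t+\mu-2)}{2t},\qquad \lambda=\left(\frac n{k^3}\right)^{1/(k-1)}.$$
If $(t-1)^3n\to\infty$, then asymptotically almost surely (a.a.s.) the giant component of $G^{\mathrm{all}}(t)$ has $(1+o(1))\xi(t)n$ more edges than vertices [9, 21].

**Theorem 1.** *If $k=\omega(\log\log n)$ and $k=o(n^{1/3})$, then a.a.s. $G(n)$ has $n+(1+o(1))\xi(\lambda)n$ edges. In particular, the number of edges is a.a.s.*

1. *$(1/2+o(1))\,n^{1+1/(k-1)}$ if $k=o(\log n)$;*
2. *$(1+\xi(c)+o(1))\,n$ if $k=(1+o(1))\log_c n$ for a constant $c>1$;*
3. *$n+(2/3+o(1))\,n\left(\log(n/k^3)/k\right)^3$ if $k=\omega(\log n)$.*

The lower limit on $k$ is natural. The $C_k$-free process gains a factor of order $(\log n)^{1/(k-1)}$, and this expression tends to 1 exactly when $k=\omega(\log\log n)$. The upper limit is best possible.

**Proposition 2.** *If $k=\omega(n^{1/3})$, then a.a.s. $G(n)=T$.*

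Theorem 1 follows from a stronger statement, in which an adversary takes over at time $\lambda$.

**Theorem 3.** *Let $k$ be as in Theorem 1. A.a.s. every graph on $[n]$ that has girth greater than $k$ and contains $G(\lambda)\cup T$ has $n+(1+o(1))\xi(\lambda)n$ edges.*

Much denser graphs of the same girth can exist. For $k=o(\log n)$ there are algebraic examples of average degree $\lambda^{4/3-o(1)}$ [14]. Theorem 3 says that no such graph can be reached from a random start.

The proof is a compression argument. If many edges could be added, then a small sample $F'$ of them would make balls grow noticeably faster. To avoid short cycles, some of the original random edges would then have to lie in small containers. We show that this saves more entropy than it costs to specify $F'$. The containers come from the algorithm of Kleitman and Winston [11], as in the enumeration of graphs without a fixed cycle [12, 18]. The difficulty is to find edges to compress whose absence does not cancel the faster growth. When $\lambda\to\infty$ we use the edges at a small set of vertices, restored in two batches. When $\lambda$ is bounded we use unusually long paths of the 2-core.

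The lower bound and Proposition 2 are proved in Section 2. The upper bound is proved in Section 3 for $\lambda\to\infty$, and in Sections 4 and 5 for bounded $\lambda$.

### 1.1 Notation

Logarithms are natural unless a base is shown, and we omit rounding when it is immaterial. We write $\mathbf J$ for the all-ones matrix and $\|\cdot\|$ for the Euclidean or operator norm. Inequalities between matrices are entrywise. A walk is *non-backtracking* if it never reverses its last step. In a graph of girth greater than $g$, a non-backtracking walk of length at most $g/2$ is a path, and is determined by its ends. A pair is *closed* at time $t$ if its distance in $G(t)$ is at most $k-1$.

## 2 The lower bound

**Lemma 4.** *Let $k$ be as in Theorem 1. A.a.s. the giant component of $G^{\mathrm{all}}(\lambda)$ contains $o(\xi(\lambda)n)$ cycles of length at most $k$. If $\lambda$ is bounded away from 1, the same holds for the whole graph.*

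*Proof.* The expected number of $\ell$-cycles is at most $\lambda^\ell/(2\ell)$. If $\lambda$ is bounded away from 1, the sum over $\ell\le k$ is $O(\lambda^k)=o(\lambda n)$, as required.

Suppose $\lambda=1+\varepsilon$ with $\varepsilon\to0$. Then $\varepsilon k\to\infty$, $\varepsilon^3n\to\infty$ and $\xi(\lambda)\sim\frac23\varepsilon^3$. The component of a given $\ell$-cycle is dominated by $\ell$ independent branching processes with offspring distribution $\mathrm{Bin}(n,\lambda/n)$. Each survives with probability $O(\varepsilon)$, and its expected size on extinction is $O(1/\varepsilon)$. So the component has at least $\varepsilon n$ vertices with probability $O(\varepsilon\ell)$. The expected number of short cycles in such components is therefore $O(\varepsilon\sum_{\ell\le k}\lambda^\ell)=O(n/k^3)=o(\varepsilon^3n)$. $\square$

Each rejected edge is the last edge of a short cycle of $G^{\mathrm{all}}$, and $G(\lambda)$ has the same components as $G^{\mathrm{all}}(\lambda)$. So Lemma 4 gives the lower bound in Theorem 3. For the upper bound, we pass to a subsequence and assume that $\lambda$ has a limit in $[1,\infty]$.

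*Proof of Proposition 2.* The expected diameter of $T$ is $\Theta(n^{1/3})$ [1], so a.a.s. the diameter is less than $k$. When a pair outside $T$ is born, the path of $T$ between its ends is already present. The pair is therefore rejected. $\square$

## 3 The upper bound when $\lambda\to\infty$

Fix $\delta>0$. Choose $f>0$ small in terms of $\delta$, and $\eta>0$ small in terms of $f$. The constants in $O(f)$ and $O(\eta)$ are absolute. Put $t_1=(1-2\eta)\lambda$ and $t_2=(1-\eta)\lambda$. Note that $\lambda=n^{o(1)}$, $\lambda^k=n^{1+o(1)}$ and $e^{O(k)}=n^{o(1)}$.

### 3.1 Spectral estimates

We use a theorem of Le, Levina and Vershynin [15]. Let $A$ be the adjacency matrix of $\mathbb G(n,d/n)$, where $d\ge1$. A.a.s., if we reduce the weights of the edges at any $10n/d$ vertices so that all weighted degrees are at most $d'$, then the resulting matrix $A'$ satisfies $\|A'-\mathbb EA\|=O(\sqrt d+\sqrt{d'})$.

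**Lemma 5.** *Let $t\in\{t_1,t_2\}$ and $\Delta=t+\eta\lambda/10$. A.a.s. there are symmetric nonnegative matrices $A'\le A''$ such that the following hold.*

1. *$A'$ is a weighting of $G^{\mathrm{all}}(t)$, equal to 1 on edges whose ends have degree at most $\Delta$, and $\|A'-(t/n)\mathbf J\|=O(\sqrt\lambda)$.*
2. *$A''$ has all row sums $\Delta$, and $\|A''-(\Delta/n)\mathbf J\|=O(\sqrt\lambda)$.*
3. *At time $t$, each vertex is in at most $e^{-\eta k/2}n$ closed pairs. For all $S,S'$, the number of closed pairs in $S\times S'$ is at most $e^{-\eta k/2}|S||S'|+n^{1/2+o(1)}\sqrt{|S||S'|}$.*

*Proof.* Give an edge $uv$ the weight $\min\{1,\Delta/d(u)\}\min\{1,\Delta/d(v)\}$. A.a.s. $o(n/\lambda)$ vertices have degree above $\Delta$, so (1) holds.

Let $z=\Delta\mathbf 1-A'\mathbf 1\ge0$ and $A''=A'+zz^{\top}/\|z\|_1$. A.a.s. $\|z\|_1\ge\eta\lambda n/20$. By (1), $(z^\top x)^2=O(\lambda n)$ for every unit vector $x\perp\mathbf 1$. This gives (2).

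A.a.s. every path with at most $k$ edges satisfies $\sum_v\max\{d(v)-\Delta,0\}\le\eta k\Delta/20$. Indeed, the expected number of such paths is at most $\lambda^{3k}$. A given path fails with probability $e^{-\Omega(k\lambda)}$, by the Chernoff bound and a union bound over its set of vertices of degree above $\Delta$. So the product of the weights along any such path is at least $e^{-\eta k/10}$. The indicator matrix of the closed pairs is therefore at most $e^{\eta k/10}\sum_{\ell<k}(A'')^\ell$. Now (3) follows from (2), since $\Delta^{k-1}\le(1-0.9\eta)^{k-1}n$. $\square$

**Lemma 6.** *Fix $U\subseteq[n]$ with $|U|\ge(1-f)n$, and let $d=\lambda|U|/n$. A.a.s. $G(t_1)[U]$ has an induced subgraph $H$, determined by time $t_1$, that misses at most $n/\lambda^{11}$ vertices of $U$ and has all degrees in $[(1-3\eta)d,d]$. Moreover, $A_H\le A''$ for the matrix $A''$ at time $t_1$, and $\|A_H-(d/|H|)\mathbf J\|=O(\eta)\lambda$.*

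*Proof.* Work in $G^{\mathrm{all}}(t_1)$. Delete a vertex if its degree exceeds $\Delta$, if its degree into $U$ is not $(1-2\eta\pm\eta/4)d$, or if more than $\eta d/4$ of its edges were rejected. While the bound in Lemma 5(3) holds, rejections at a vertex occur at rate $o(1)$. So by the Chernoff bound and Markov's inequality, a.a.s. we delete at most $n/\lambda^{12}$ vertices.

Now repeatedly delete any vertex with more than $\eta d/4$ deleted neighbours. By a first moment calculation, a.a.s. no set of $2n/\lambda^{12}$ vertices spans more than $4n/\lambda^{12}$ edges. So this stops within $n/\lambda^{12}$ steps.

The matrix $A_H$ is a principal submatrix of $A'$, minus the matrix of rejected edges. The latter has row sums at most $\eta d/4$, so the last assertion follows from Lemma 5(1). $\square$

### 3.2 Extra edges accelerate growth

Call $F'$ *admissible for $H$* if it consists of $f\lambda n/2$ pairs of vertices of $H$, has maximum degree at most $\lambda^{13}$, and is disjoint from $G(t_2)$.

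**Lemma 7.** *Let $H$ be as in Lemma 6, let $F'$ be admissible, and let $k/5\le i\le k/2$. All but $fn$ vertices of $H$ start at least $d^ie^{0.97fi}$ non-backtracking walks of length $i$ in $H\cup F'$ that use exactly $j=\lfloor fi\rfloor$ edges of $F'$.*

*Proof.* We consider functions on the directed edges of $H$, with norms and means taken in the uniform probability measure. Let $B$ be the transition operator of the non-backtracking random walk, which is doubly stochastic. It is within $O(1/\lambda)$ of the operator that also allows backtracking. So by Lemma 6, $B^2$ contracts functions of mean zero by a factor $O(\eta)$.

Let $\Phi$ be the operator that follows an edge of $F'$, each choice having weight $1/\lambda$, and then follows a uniformly random edge of $H$. Put $\Psi=B^{30}\Phi B^{30}$. The mean of $\Psi\mathbf 1$ is at least $(1-4\eta)f$. Also $\|\Psi\|=O(f)$. To see this, bound each step in $H$ entrywise by $2A''/\Delta$, and use
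$$(A''/\Delta)^{29}=\mathbf J/n+O(\lambda^{-14}),\qquad \|A_{F'}/\lambda\|\le\lambda^{12},\qquad \|\mathbf JA_{F'}\mathbf J\|/(\lambda n^2)=f.$$

Call $h\ge0$ *flat* if $\|h-\bar h\|\le\sqrt\eta\,\bar h$, where $\bar h$ is its mean. The estimates above show that if $h$ is flat and $\ell\ge2$, then $B^\ell\Psi h$ is flat, with mean at least $(1-O(\sqrt\eta))f\bar h$.

Sum the functions $B^{\ell_1}\Psi\cdots B^{\ell_j}\Psi\mathbf 1$ over all $\ell_1,\dots,\ell_j\ge2$ with $1+62j+\sum_a\ell_a=i$. There are at least $(i-65j)^{j-1}/(j-1)!$ terms. So the sum is flat, with mean at least $e^{0.98fi}$. Its value at a directed edge is a weighted count of walks of the required kind starting with that edge, and each walk has weight at most $((1-4\eta)d)^{-(i-1)}$. By Chebyshev's inequality, all but $O(\eta)n$ vertices have at least $d/3$ outgoing edges on which the sum is at least half its mean. The lemma follows. $\square$

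### 3.3 Sprinkling

Put $y=\min\{\sqrt\lambda,\log n\}\log n/\lambda$. Then $n^{-o(1)}\le y=o(k)$ and $(\log n)/y=o(\lambda)$.

**Lemma 8.** *There is an absolute constant $C$ such that the following holds. Fix $U$ and $\theta$, where $(|U|/n,\theta)$ is either $(1-0.84f,\,0.45)$ or $(1-0.42f,\,0.225)$, and let $H$ be as in Lemma 6. A.a.s., for every admissible $F'$ such that $G(t_2)\cup F'$ has girth greater than $k$, there is $X\subseteq U$ with $|X|\ge(1-2f)n$ such that*

$(*)$ *every $Y\subseteq X$ with $|Y|\ge n^{\theta+Cf}$ contains at most $e^{-y}|Y|^2$ ordered pairs at distance more than $k-2$ in $G(t_2)[U]\cup F'$.*

*Proof.* Let $i=\lfloor\theta k\rfloor$, $m=n^{\theta+f}$, $r_1=\lfloor(k-3)/2\rfloor$ and $r_2=k-3-r_1$. For an index $a\le 2m$, let $r(a)=r_1$ if $a\le m$ and $r(a)=r_2$ otherwise. Let $b(a)=k^2\lambda^{r(a)}\log n$.

We first establish a property that does not involve $F'$. Consider sets $S_1,\dots,S_{2m}\subseteq V(H)$, each of size at most $n^{\theta+f/2}$. Let $B_a$ be the set of ends of walks in $H$ of length $r(a)-i$ from $S_a$. Call $a$ *free* if $B_a$ has $b(a)$ private vertices, lying in no other $B_{a'}$. Call the sequence *spread* if all but $n^{-f}m$ indices are free. We claim that a.a.s., for every spread sequence, at least
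$$(1-e^{-\eta k/3})(1-e^{-2y})m^2\tag{1}$$
pairs $a\le m<a'$ are *joined*, meaning that $G(t_2)$ has an edge between $B_a$ and $B_{a'}$.

Condition on the process up to time $t_1$, and fix a spread sequence and $b(a)$ private vertices for each free $a$. A pair of free indices $a\le m<a'$ is *blocked* if more than half the pairs between their private sets are closed. Stop if more than $3e^{-\eta k/2}m^2$ pairs are blocked. If Lemma 5(3) holds at time $t_2$, we do not stop for any sequence, since each half has $n^{\theta+1/2-o(1)}$ or more private vertices.

A pair that is neither blocked nor joined becomes joined through its private sets at rate at least $b(a)b(a')/(2n)\ge2y/(\eta\lambda)$. So, unless we stop, the number of pairs joined by time $t_2$ dominates $\mathrm{Bin}((1-4e^{-\eta k/2})m^2,\,1-e^{-2y})$. This falls below (1) with probability $\exp(-m^2n^{-o(1)})$. There are only $\exp(O(mn^{\theta+f/2}\log n))$ sequences, which proves the claim.

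Now take $F'$, and let $X$ be the set of vertices provided by Lemma 7. For $u\in X$, let $S(u)$ consist of the ends of $d^ie^{0.97fi}$ of the walks from that lemma. For $r\in\{r_1,r_2\}$, let $B^r(u)$ be the set of ends of walks in $H$ of length $r-i$ from $S(u)$. By the girth assumption and our choice of $(|U|,\theta)$,
$$|B^r(u)|\ge d^ie^{0.97fi}\big((1-4\eta)d\big)^{r-i}\ge\lambda^re^{fk/200}\ge2k^2\lambda^r\log n.$$
The last step uses $k=\omega(\log\log n)$.

By averaging, it suffices to prove $(*)$ when $|Y|=n^{\theta+Cf}$. We bound the overlaps of the sets $B^r(u)$. The vector $\sum_{u\in Y}\mathbf 1_{B^r(u)}$ is at most a sum of $2^k$ vectors. Each is obtained from $\mathbf 1_Y$ by $r$ multiplications, $\lfloor fi\rfloor$ of them by $A_{F'}$ and the rest by $A_H$. All the intermediate supports have size at most $n^{\theta+1/2+O(f)}\le n/\lambda$. On such vectors $A_H$ has norm $O(\sqrt\lambda)$, by Lemma 5(2). Hence, for $r,r'\in\{r_1,r_2\}$,
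$$\sum_{u,u'\in Y}|B^r(u)\cap B^{r'}(u')|\le|Y|\lambda^{r}n^{O(f)},$$
where the implied constant does not depend on $C$.

Choose $u_1,\dots,u_{2m}\in Y$ independently and uniformly. If $C$ is large, Markov's inequality shows that $(S(u_a))_a$ is spread with probability at least $1-n^{-f}$. If $a$ and $a'$ are joined, then $u_a$ and $u_{a'}$ are at distance at most $r_1+r_2+1=k-2$. Taking expectations in (1), the proportion of ordered pairs in $Y$ at distance at most $k-2$ is at least
$$(1-n^{-f})(1-e^{-\eta k/3})(1-e^{-2y})\ge1-e^{-y},$$
since $y=o(k)$. $\square$

### 3.4 Compression

Fix three disjoint sets $Z$ of size $0.84fn$, and split each into equal parts $Z_1,Z_2$. For each $Z$, apply Lemma 8 with $U_1=[n]\setminus Z$ and $\theta_1=0.45$, and with $U_2=U_1\cup Z_1$ and $\theta_2=0.225$.

Suppose $G^*\supseteq G(t_2)$ has girth greater than $k$ and at least $(1+\delta)\lambda n/2$ edges. By the Moore bound [2], every subgraph of $G^*$ has average degree at most $\lambda^3$.

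Any set $S$ of at most $n/\lambda^{10}$ vertices meets at most $4n$ edges of $G^*$. Indeed, at most $n$ lie inside $S$. If more than $3n$ leave $S$, then some nonempty bipartite subgraph has degrees at least $\lambda^9$ in $S$ and at least 3 outside $S$. Its non-backtracking walks of length $\lfloor k/2\rfloor$ from one vertex would have more than $n$ distinct ends.

We may therefore ignore the vertices of degree above $\lambda^{13}$, and those missed by the graphs $H$, at a cost of $8n$ edges. One of the three sets $Z$ is avoided by a third of the remaining edges of $G^*\setminus G(t_2)$. For this $Z$, we obtain $F'\subseteq G^*$ that is admissible for both graphs $H$. Lemma 8 gives sets $X_1\subseteq U_1$ and $X_2\subseteq U_2$ satisfying $(*)$.

A.a.s. all disjoint sets $S,S'$ have $t_2|S||S'|/n+o(\lambda n)$ edges between them in $G(t_2)$, by the Chernoff bound and Lemma 4. So for $j=1,2$,
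$$e(Z_j,X_j)\ge(1-3f)\lambda|Z_j|.\tag{2}$$

Now fix $F',X_1,X_2$. We bound the probability that $G(t_2)$ satisfies (2), both instances of $(*)$, and the girth condition with $F'$. Any given graph $G$ equals $G(t_2)$ with probability at most $p^{e(G)}$, where $p=\lambda/n$.

Given $G[U_j]$, the set $I$ of neighbours in $X_j$ of a vertex of $Z_j$ has all pairwise distances greater than $k-2$ in $G[U_j]\cup F'$. Start with $Y=X_j$. While $|Y|\ge n^{\theta_j+Cf}$, take the first vertex $u\in Y$ that is at distance more than $k-2$ from at most $e^{-y}|Y|$ vertices of $Y$. Such a vertex exists by $(*)$. If $u\notin I$, delete $u$ from $Y$. If $u\in I$, record $u$ and delete every vertex within distance $k-2$ of it.

At most $1+(\log n)/y=o(\lambda)$ vertices are recorded. They determine the final $Y$, which contains the rest of $I$. So, with $x_j=n^{1-\theta_j-Cf}$,
$$\sum_I(px_j)^{|I|}\le n^{o(\lambda)}(1+px_j)^{n^{\theta_j+Cf}}=n^{o(\lambda)}.$$

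Sum $p^{e(G)}x_1^{e(Z_1,X_1)}x_2^{e(Z_2,X_2)}$ first over the edges from $Z_2$ to $X_2$, then over the edges from $Z_1$ to $X_1$, and then over all other edges. The last sum contributes at most $(1+p)^{n^2/2}$, so the total is $n^{o(\lambda n)}$. By (2), our probability is at most
$$n^{-0.42(0.55+0.775-O(f))f\lambda n}\le n^{-0.55f\lambda n}.$$
There are only $n^{(1/2+o(1))f\lambda n}$ choices of $(F',X_1,X_2)$. So a.a.s. $G^*$ does not exist, which proves Theorem 3 when $\lambda\to\infty$.

## 4 Random graphs with edge lengths

Let $K$ be a configuration-model multigraph on $N\to\infty$ vertices. Assume that its degrees $d_v$ are at least 3, that their empirical distribution converges, and that $\sum_ve^{d_v}=O(N)$. Give the edges independent lengths, with a common distribution that converges to that of a positive, unbounded random variable $\ell$. Let $\nu=\lim\sum d_v(d_v-1)/\sum d_v$, and define $\alpha>0$ by $\nu\,\mathbb Ee^{-\alpha\ell}=1$.

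**Proposition 9.** *For all $\delta,H>0$ there is $c>0$ such that a.a.s. the following holds. If we delete from $K$ any set $D$ of at most $cN$ edges, and add any matching $F$ of at least $\delta N$ new edges of length $H$, then the result has a cycle of length at most $g=(1-c)\alpha^{-1}\log N$.*

### 4.1 Truncation

We choose constants in the following order: $M$ large, then $\Delta$ large and $\kappa$ small, then $\gamma$ small, then $R$ large, and finally $c$ small. The constants in $O(\gamma)$ may depend on $M,\Delta,\kappa$. We may assume that $M$ and $H$ are multiples of $\kappa$, and that no multiple of $\kappa$ is an atom of $\ell$.

An edge is *long* if its length exceeds $M$. Let $w=\Pr(\ell>M)$, and choose $M'$ with $\Pr(\ell>M')<w/10$. Obtain $K'$ from $K$ by deleting the long edges and the edges at vertices of degree above $\Delta$, and rounding lengths up to multiples of $\kappa$.

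Locally $K'$ converges to a branching process with bounded offspring. Its Malthusian parameter $\alpha'$ is defined by the truncated version of the equation for $\alpha$. Long edges contribute at most $\nu we^{-\alpha M}$ to that equation. So, for suitable $\Delta$ and $\kappa$,
$$0\le\alpha-\alpha'=O(we^{-\alpha M}).\tag{3}$$

A path of length $r$ has *weight* $e^{-\alpha'r}$. Let $W_j(v)$ be the total weight of the $j$-edge paths from $v$ in $K'$. Call $v$ *tame* if, for all $r\le R$, its ball of radius $r$ in $K'$ has at most $e^{\alpha'r+\gamma R}$ vertices. The following hold a.a.s.

- **(P1)** For a constant $\phi>0$, every vertex set of $K$ with at most half the total degree has at least $\phi$ times its total degree in outgoing edges.
- **(P2)** For every $\tau>0$ there is $\zeta>0$ such that every set $S$ of at most $\zeta N$ vertices spans at most $(1+\tau)|S|$ edges of $K'$.
- **(P3)** For each fixed $j$, $\sum_vW_j(v)=\Theta(N)$ and $\sum_vW_j(v)^2=O(N)$, with constants independent of $j$ and of the truncation. As $j\to\infty$, almost all of this weight is on paths of length $(1+o(1))\bar\ell j$, for a constant $\bar\ell$.
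- **(P4)** Every ball of radius $r\le g/2$ in $K'$ has at most $N^{O(\gamma)}e^{\alpha'r}$ vertices. All but $e^{-R/\gamma}N$ vertices are tame.

Property (P1) is [4, Lemma 5.3], and (P2) is a first moment calculation. The others are standard branching process facts, transferred by local convergence. The weight of generation $j$ has constant mean and bounded variance, and lengths obey the law of large numbers under the weighting. The population born by time $r$ has $p$th moment $O(e^{p\alpha'r})$ for every fixed $p$, which gives (P4) by Markov's inequality. For the first part of (P4), note that an exploration of $o(N)$ vertices is dominated by such a process with parameter $\alpha'+\gamma$.

For the rest of this section, suppose that $D$ and $F$ contradict Proposition 9, and let $P=K'-D$. Distances refer to $P$ unless stated otherwise.

### 4.2 Counting nearby pairs

**Lemma 10.** *There is a set of "good" vertices with the following properties.*

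1. *All but $O(w)N$ vertices are good. At least 90% of the long edges have two good ends that meet no other long edge.*
2. *Let $X,Y$ be sets of at least $N^{0.99}$ good vertices, and let $g/10\le r\le g/2$. Then at least $|X||Y|e^{\alpha'r}N^{-1-O(\gamma)}$ pairs in $X\times Y$ are at distance at most $r$.*

*Proof.* The graph $P$ has $O(w)N$ fewer edges than $K$. Repeatedly discard from $P$ a set that violates (P1), with $\phi/2$ in place of $\phi$, among the remaining vertices. Applying (P1) to the union of the discarded sets shows that only $O(w)N$ vertices are discarded. What remains is an expander $P^\circ$ of bounded degree.

A *segment* is a path in $P$ of length at most $R$, with all vertices tame and both ends in $P^\circ$. Apply (P3) with $j=(1-\gamma)R/\bar\ell$. By Cauchy–Schwarz, the paths with an end outside $P^\circ$ have weight $O(\sqrt w)N$. Those meeting $D$ or a non-tame vertex are negligible. So there are at least $Ne^{(\alpha'-O(\gamma))R}$ segments. Repeatedly deleting vertices that start few segments gives a set $C$ of $\Omega(N)$ vertices, each of which starts at least $q=e^{(\alpha'-O(\gamma))R}$ segments ending in $C$.

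We next show, in the spirit of Kahale [10], that subsets of $C$ expand almost perfectly. Let $S\subseteq C$ have size at most a small multiple of $N$, and consider $q$ segments from each of its vertices. By (P2) and the girth assumption, deleting an arbitrarily small proportion of the edges of their union leaves a forest. We may assume that this forest contains half of the segments. Root its components, so that each segment climbs to a top vertex and then descends.

By tameness, at most $(R/\kappa+1)e^{\alpha'(R-u)+\gamma R}$ segments from a given vertex climb a distance of $u$ or more. This is at most $q/4$ for some $u=O(\gamma)R$. Of the other segments, at most $(R/\kappa+1)e^{\alpha'u+\gamma R}$ end at any given vertex. So the segments reach at least $e^{(\alpha'-O(\gamma))R}|S|$ vertices of $C$.

Call a vertex *good* if it is within distance $R_1$ of $C$, where $R_1$ is a large constant. Iterating the last estimate, for every nonempty set $S$ of good vertices and every $r\le g$,
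$$|\{v\in C:\operatorname{dist}(v,S)\le r\}|\ge N^{-O(\gamma)}\min\{N,\,e^{\alpha'r}|S|\}.\tag{4}$$

By the expansion of $P^\circ$, all but $O(w)N$ vertices are within distance $R_1/2$ of $C$. Fix a large integer $b$, independent of $M$. When $M$ is large, almost all ends of long edges have no other long edge, no cycle and no other deleted edge within $2b+1$ steps. Their $b$-step neighbourhoods in $P$ are disjoint, and each has at least $2^b$ vertices. So all but $O(2^{-b}w)N$ of these neighbourhoods contain a vertex within distance $R_1/2$ of $C$. This proves (1).

For (2), let $r_X=\log(N/|X|)/\alpha'$, and let $S$ be the set of vertices of $C$ within distance $r_X$ of $X$. Define $r_Y$ and $S'$ in the same way for $Y$. By (4), both sets have at least $N^{1-O(\gamma)}$ vertices.

Let $r'=r-r_X-r_Y\ge g/20$. Split $S'$ into $N^{-O(\gamma)}e^{\alpha'r'}$ parts of size $N^{1+O(\gamma)}e^{-\alpha'r'}$. By (4), followed by $O(\gamma)\log N$ steps of expansion in $P^\circ$, each part is within distance $r'$ of half of $S$. So at least $N^{1-O(\gamma)}e^{\alpha'r'}$ pairs $(s,s')\in S\times S'$ are at distance at most $r'$.

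Fix a shortest path from each $s$ to $X$, and from each $s'$ to $Y$. Discard $(s,s')$ if its distance is at most $2u$, or if the path between $s$ and $s'$ shares a length of more than $u$ with either fixed path. By (P4), fewer than half the pairs are discarded, for some $u=O(\gamma)\log N$.

Each remaining pair gives $(x,y)\in X\times Y$ at distance at most $r$. The unique shortest path from $x$ to $y$ passes within distance $u$ of both $s$ and $s'$. So by (P4), each $(x,y)$ arises at most $N^{O(\gamma)}$ times. Since $e^{\alpha'r'}=e^{\alpha'r}|X||Y|/N^2$, this proves (2). $\square$

### 4.3 A sample of $F$ accelerates growth

Put $r_0=g/2-M'$.

**Lemma 11.** *There are $\beta=\Theta(w/M)$, with constants independent of the truncation, and $F'\subseteq F$ with $|F'|\le wN/2000$, such that the following holds. Every set $A$ of at least $N^{1-\gamma}$ good vertices contains at least $N^{1+\beta-O(\gamma)}e^{\alpha'r_0}$ pairs of distinct vertices at distance at most $r_0$ in $P\cup F'$.*

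*Proof.* Let $Q=\Theta(1/w)$ be an integer to be chosen. A *link* is a path in $P$ with between 1 and $Q$ edges. We claim that there is $c_0>0$, independent of $Q$ and of the truncation, such that the links between any two sets $A_1,A_2$ of at least $\delta N/10$ vertices have total weight at least $c_0QN$.

Choose $\zeta$ so that, by (P3) and Cauchy–Schwarz, the $j$-edge paths starting in any $\zeta N$ vertices carry at most a fifth of the weight of all $j$-edge paths. By (P1), there is $R_0=R_0(\delta,\zeta)$ such that all but $\zeta N$ vertices are joined to $A_1$ by a path in $P$ on which the number of edges, the lengths and the degrees are all at most $R_0$. The same holds for $A_2$.

For $2R_0<j\le Q-2R_0$, the $j$-edge paths in $P$ whose ends have these properties have total weight $\Omega(N)$. Extend each to $A_1$ and $A_2$, and cancel any backtracking. This gives a link and loses a bounded factor in weight. Each link arises a bounded number of times, with both bounds depending only on $R_0$. Summing over $j$ proves the claim.

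By (P3), for a suitable constant $C_0$, all but $\delta N/10$ vertices start links of total weight at most $C_0Q$. Discard the edges of $F$ with an end that is exceptional in this sense or is not good. Then repeatedly discard an edge that has an end whose links to the ends of the remaining edges have weight less than $c_0Q$. By the claim, this stops within $\delta N/10$ steps. So at least $\delta N/2$ edges remain.

Let $j=\lfloor g/(5QM)\rfloor$. A *chain* is a walk that alternates between $j+1$ remaining edges of $F$ and $j$ links. Chains are non-backtracking and have length at most $g/4$, so they are paths. Their total weight is $\Omega(N(c_0Qe^{-\alpha H})^j)$. The chains starting or ending at any one vertex have weight at most $2(C_0Q)^j\le N^{0.001}$.

Keep each edge of $F$ independently with probability $s=w/2000$, and choose $Q$ so that $sc_0Qe^{-\alpha H}\ge4$. The expected weight of the surviving chains is at least $3^jN$. With probability $1-e^{-\Omega(N)}$, at most $sN$ edges are kept. So for some outcome $F'$ of size at most $sN$, the surviving chains have weight at least $2^jN$. Here $2^j=N^{\beta+o(1)}$ with $\beta=\Theta(w/M)$. By the pigeonhole principle, weight at least $N^{1+\beta-o(1)}$ is carried by chains of a single length $l\le g/4$.

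Let $r=(r_0-l)/2$. By Lemma 10(2), all but $N^{0.99}$ good vertices have at least $e^{\alpha'r}N^{-O(\gamma)}$ vertices of $A$ within distance $r$. Chains with an exceptional end have negligible weight. So at least $N^{1+\beta-o(1)}e^{\alpha'l}$ chains of length $l$ remain.

Extend each of them at both ends, by shortest paths in $P$, to vertices of $A$ within distance $r$. A chain begins and ends with edges of $F'$, so the resulting walks are distinct and non-backtracking. Their length is at most $r_0$, so they have distinct pairs of ends. $\square$

### 4.4 Compressing the long edges

Let $m$ be the number of edges with length in $(M,M']$, so a.a.s. $m\ge wN$. Let $Z$ be the set of good vertices that meet one of these edges and no other long edge. By Lemma 10(1), at least $m/2$ of these edges lie inside $Z$ and are not in $D$. Orient them arbitrarily to obtain $I\subseteq Z\times Z$.

Define a graph $\Gamma$ on $Z\times Z$. Join $(a,b)$ to $(a',b')$ if $a\ne a'$, the distance from $a$ to $a'$ in $P\cup F'$ is at most $r_0$, and the distance from $b$ to $b'$ in $P$ is at most $r_0$. Two adjacent elements of $I$ would give a cycle of length at most $g$. So $I$ is independent in $\Gamma$.

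For $O\subseteq Z\times Z$, write $O(a)=\{b:(a,b)\in O\}$, and call the row $a$ *large* if $|O(a)|\ge N^{0.99}$. Suppose $O$ has at least $m/4$ large rows. Then there are $x\ge N^{0.99}$ and a set $A$ of at least $N^{1-\gamma}$ rows with sizes in $[x,2x]$. By Lemmas 10 and 11, the elements of $O$ in these rows span a subgraph of $\Gamma$ with average degree at least
$$x\,e^{2\alpha'r_0}N^{-1+\beta-O(\gamma)}\ge xN^{\beta/2}.\tag{5}$$
Here we used (3), which gives $\alpha-\alpha'=o(\beta)$ as $M\to\infty$. This is the point of working with long edges.

Start with $O=Z\times Z$. While there are at least $m/4$ large rows, choose $x$, $A$, and an element of maximum degree in this subgraph, all by a fixed rule. If the element is not in $I$, delete it from $O$. If it is in $I$, record it, and delete it together with its neighbours.

By (5), each recorded element reduces $\sum_a\log(1+|O(a)|)$ by at least $N^{\beta/2}/3$. So at most $N^{1-\beta/3}$ elements are recorded, and they determine the final $O$. The elements of $I$ lie in distinct rows. Hence at least $m/5$ of them lie in the rows of the final $O$ that are not large. These rows contain at most $N^{1.99}$ pairs in total.

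Now condition on everything except how the $2m$ half-edges of the edges with length in $(M,M']$ are paired. This determines $K'$, and the pairing is uniform. The graph $\Gamma$ and the validity of (5) depend only on $K'$, $D\cap K'$, $F'$ and $Z$. There are at most $e^{O(N)}N^{wN/1000}$ choices for $D\cap K'$, $F'$, $Z$ and the recorded elements. For each choice, the probability that the pairing contains $m/5$ of the specified $N^{1.99}$ pairs is at most
$$\binom{N^{1.99}}{m/5}m^{-m/5}\le e^{O(N)}N^{-wN/500}.$$
The union bound completes the proof of Proposition 9.

## 5 The upper bound when $\lambda$ is bounded

If $\lambda\to1$, put $t_0=\lambda$. Otherwise let $t_0$ be the limit of $\lambda$. Write $\varepsilon=t_0-1$, $s=\lceil1/\varepsilon\rceil$ and $\mu=\mu(t_0)$. Let $L$ be the giant component of $G^{\mathrm{all}}(t_0)$. Its 2-core is a subdivision of a multigraph $K$ of minimum degree at least 3, the *kernel*. We call the subdivided edges *core paths*.

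We use the description of $L$ due to Ding, Kim, Lubetzky and Peres [6] for $\varepsilon\to0$, $\varepsilon^3n\to\infty$, and to Ding, Lubetzky and Peres [7] for constant $\varepsilon$. Any graph property that holds a.a.s. in the following model holds a.a.s. for $L$.

- For a suitable normal random variable $\Lambda$, which is a.a.s. $(1+o(1))(t_0-\mu)$, sample $n$ independent $\mathrm{Po}(\Lambda)$ variables. Keep those that are at least 3, conditioned on their sum being even, and take a random multigraph with these degrees.
- Replace its edges by paths with independent $\mathrm{Geom}(1-\mu)$ lengths.
- Attach an independent $\mathrm{Po}(\mu)$ Galton–Watson tree to every vertex.

In particular, $K$ has $N=\Theta(\varepsilon^3n)=\Theta(\xi(\lambda)n)$ vertices. Give each edge of $K$ a length equal to $\varepsilon$ times the length of its core path. Then Proposition 9 applies.

If $\varepsilon\to0$, then $\nu=2$, $\ell$ is exponential with mean 1, and $\alpha=1$. If $\varepsilon$ is constant, then $\nu=(t_0-\mu)/(1-\mu)$ and $\alpha=(\log t_0)/\varepsilon$. In both cases,
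$$\varepsilon k=(1+o(1))\,\alpha^{-1}\log N.\tag{6}$$

### 5.1 The rest of the spanning tree

The graph $T\cup L$ consists of the 2-core of $L$ with trees attached. The *height* of a vertex is its distance to this core, plus the length of the core path whose interior it hangs from, if there is one. A *strand* is a path with $s$ edges that first runs along a core path and then moves away from the core. Either portion may be empty, and only the first vertex may belong to $K$. Height does not decrease along a strand.

**Lemma 12.** *For every $\zeta_0>0$ there is $C$, and for all $\zeta_0,\zeta>0$ there is $H$, such that the following holds with probability at least $1-\zeta_0$ for large $n$. Every family of edge-disjoint strands has at most $CN$ members, of which at most $\zeta N$ start at height $Hs$ or more.*

*Proof.* Let $t_j=t_0^{(3/2)^j}$, and stop at the first $J$ for which $t_J$ exceeds a large constant. Let $L_j$ be the component of $G^{\mathrm{all}}(t_j)$ containing $L$. A.a.s. every $L_j$ is the largest component, and has order $(1+o(1))(1-\mu(t_j)/t_j)n$ uniformly in $j$; see [17] and [9, Chapter 5]. Since $t\mu(t)\le1$, we may assume that at most $nt_j^{-7/4}$ vertices lie outside $L_j$. *Layer $j$* is $V(L_{j+1})\setminus V(L_j)$. Moving away from the core, the index of the layer never decreases.

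Given $L_j$, the graph outside it is conditioned only on a decreasing event. So the edges of $T$ within layer $j$ are dominated by a binomial random graph of mean degree at most $t_j^{-1/4}$. Let $u_j(x)$ be the probability that a given vertex of this random graph starts a path with $x$ edges. By Harris's inequality, $u_j$ is bounded by the solution of the Galton–Watson recursion. Thus
$$u_j(x)\le O(1/x)\exp\big(-\Omega((3/2)^j\varepsilon x)\big).\tag{7}$$
We also use the following symmetry. Given the process up to time $t_j$, and given the birth times in the graph obtained by contracting $L_j$, the trees of $T$ outside $L_j$ attach to uniformly random vertices of $L_j$.

First we show that, for fixed $j$, the proportion of vertices of $L_j$ with height at least $Hs$ tends to zero in probability as $H\to\infty$. For $L_0=L$ this follows by taking expectations in the model above. By (7), the expected number of vertices in layer $j$ at distance at least $Hs$ from $L_j$ is $O(\varepsilon n/H)$, whereas $|L_{j+1}|=\Omega(\varepsilon n)$. The symmetry completes the induction.

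If $\varepsilon$ is constant, this proves the lemma. Indeed, $T\cup L$ has $O(N)$ edges, and $L_J$ misses an arbitrarily small proportion of the vertices. So suppose $\varepsilon\to0$, and let $x_j=\lceil(4/5)^js/20\rceil$. Since $J=O(\log s)$, every strand has $s/10$ edges in the core, or $s/10$ edges in the trees of $L$, or $x_j$ edges within some layer $j<J$, or $s/10$ edges outside $L_J$. We bound the four types in turn.

The core has $O(Ns)$ edges, so there are $O(N)$ strands of the first type. The high ones use long core paths, whose total length is $o(Ns)$ as $H\to\infty$.

A strand of the second type contains $\Omega(s)$ edges that have a descendant $s/30$ levels below. The expected number of such edges is $O(\varepsilon n/s)=O(Ns)$. The expected proportion of them at height at least $Hs$ tends to zero as $H\to\infty$.

A strand of the third type contains $\Omega(x_j)$ edges of layer $j$ whose two ends start disjoint paths of length $x_j/3$ in that layer. By the van den Berg–Kesten inequality, the expected number of such edges is at most $nu_j(x_j/3)^2$. So the expected number of these strands is
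$$O\big(nu_j(x_j/3)^2/x_j\big)=O\big(2^je^{-\Omega(1.2^j)}\big)N,$$
which is summable over $j$. It remains to bound the high strands for each fixed $j$. Those whose part in layer $j$ is at distance at least $H's$ from $L_j$ number $O(nu_j(x_j/3)u_j(H's)/x_j)$ in expectation, which is $o(N)$ as $H'\to\infty$. The others hang from vertices of $L_j$ with height at least $(H-H')s$. By the symmetry and the estimate on heights in $L_j$, these contribute $o(N)$ as $H\to\infty$.

For the last type we adapt a coupling from [13]. For $v\notin L_J$, let $t_J+\tau_v$ be the birth time of the first pair from $v$ to $L_J$. The $\tau_v$ are dominated by independent exponential variables of mean 2. An edge $uv$ of $T$ outside $L_J$ must be born by time $t_J+\max\{\tau_u,\tau_v\}$. So a given path with $x$ edges outside $L_J$ lies in $T$ with probability at most
$$(t_J/n)^x\,\mathbb E\prod_v(1+\tau_v)^2.$$
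The expected number of such paths is therefore $O(n)\,(O(t_J^{-3/4}))^x=O(2^{-x}n)$. For $x=s/10$ this is $o(N)$. $\square$

### 5.2 Completing the proof of Theorem 3

We need one consequence of the entropy proof of the Moore bound, due to Alon, Hoory and Linial [2].

**Lemma 13.** *For all $C,c,\delta>0$ there is $d_0$ such that the following holds for large $N$. Suppose a graph has at most $CN$ vertices and girth at least $c\log N$, and delete its bridges. Then all but $\delta N$ of the remaining edges have both ends of degree at most $d_0$.*

*Proof.* Ignore isolated vertices, and let $m$ be the number of remaining edges. The non-backtracking random walk from a uniformly random directed edge is stationary, and has entropy $\frac1{2m}\sum_vd(v)\log(d(v)-1)$ per step. A walk of $(c/3)\log N$ steps is determined by its ends, so this quantity is $O(1)$. By convexity, $m=O(N)$. Hence $\sum_vd(v)\log(d(v)-1)=O(N)$, which implies the lemma. $\square$

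Let $G^*\supseteq G(\lambda)\cup T$ have girth greater than $k$, and let $F_0=G^*\setminus(T\cup L)$. The graph $T\cup L$ has $n+(1+o(1))\xi(\lambda)n$ edges. So it suffices to rule out $|F_0|\ge\delta N$, for each fixed $\delta>0$, with probability arbitrarily close to 1.

Let $D$ be the set of edges of $K$ whose core paths are not contained in $G^*$. By Lemma 4, $|D|=o(N)$. (When $t_0\neq\lambda$, only $o(n)$ pairs are born between these two times.) Since $T$ contains a spanning tree of $L$, each core path has at most one edge missing from $G^*$. Delete from $T\cup L$ one edge of each core path, choosing the missing edge if there is one. This leaves a spanning forest contained in $G^*$, with one tree rooted at each vertex of $K$. The depth of a vertex in this forest is at most its height.

Mark the roots, and mark every vertex whose depth is a multiple of $s$ and which has a descendant $s$ levels below. Assign each vertex to its nearest marked ancestor, possibly itself. This partitions $[n]$ into subtrees of radius at most $2s$, which we call *cells*. The marked non-root vertices start edge-disjoint strands. So by Lemma 12 there are at most $(C+1)N$ cells.

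Contract the cells in $G^*$. By (6), the result has girth $\Omega(\log N)$, and no edge of $F_0$ is a bridge. By Lemma 13, we may discard $\delta N/4$ edges of $F_0$ so that each cell meets at most $d_0$ of the rest. Now apply Lemma 12 with $\zeta=\delta/(4d_0)$. After discarding a further $\delta N/4$ edges, no remaining edge meets a cell whose marked vertex has depth $Hs$ or more.

Within each tree, merge all the cells whose marked vertices have depth less than $Hs$. The merged cells have radius at most $(H+2)s$, so Lemma 13 applies again. It leaves at least $\delta N/4$ edges of $F_0$ between merged cells, with boundedly many at each. Among these, choose $\Omega(N)$ edges no two of which meet the same merged cell. Replace each by an edge between the two roots, with a constant length that is at least $\varepsilon(2(H+2)s+1)$. This gives a matching $F$ on $V(K)$.

A cycle of length $r$ in $K-D+F$ gives a closed walk in $G^*$ of length at most $r/\varepsilon$. This walk uses some edge exactly once, so it contains a cycle. Hence every cycle of $K-D+F$ has length greater than $\varepsilon k$. By (6), this contradicts Proposition 9. Theorem 3 follows, and with it Theorem 1.

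## 6 Concluding remarks

Two ranges of $k$ are not covered here. When $k=\Theta(n^{1/3})$, we expect $e(G(n))-n$ to have a limiting distribution that can be described through the critical random graph. When $k\to\infty$ with $k=O(\log\log n)$, we expect the average degree to be $(1+o(1))(n\log n)^{1/(k-1)}$. Our argument needs the factor $e^{\Omega(k)}$ gained from the extra edges to exceed a power of $\log n$, so that range would require some tracking of the process.

The upper bound uses the process only through the randomness of its early edges and of its spanning tree. It may therefore apply to other constraints that forbid many large configurations at once. The process that forbids a path of length $k$, also proposed in [13], remains a natural open case.
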